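\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def \ind {\mathbf{1}}
\def \Z {\mathbb{Z}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \DD {{\mathcal D}}
\def \FF {{\mathcal F}}
\def \II {{I\!\!I}}
\def \III {{I\!\!I\!\!I}}
\def \qed {\hspace*{\fill}\rule{2mm}{2mm}\medskip}
\newcommand{\pare}[1]{\left( {#1} \right)}
\newcommand{\dsum}{\sideset{}{^*}\sum}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A Counting Proof of the Deviation Estimates\\
for Random Walk in Random Scenery\\ in dimensions $d\geq 5$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n=\eta(S_0)+\dots+\eta(S_n)$, where $S$ is the simple random walk on
$\Z^d$, $d\ge5$, and $\eta$ is a centered i.i.d.\ scenery with tail exponent
$\alpha>1$. Asselah and Castell found the speed at which $P(X_n\ge yn^\beta)$
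decays. We give a short, elementary proof of their estimates. All the level sets
of the local times are controlled by one inequality, which is Markov's inequality
for the number of their sparse subsets. The upper bounds in the three regimes
then follow from a single Chernoff bound. The same count yields the estimates on
self-intersection local times. We also correct two statements about the level
sets which carry the deviation.
\end{abstract}

\section{Introduction.}\label{intro}

A particle which diffuses across the layers of a stratified flow is carried, at
each step, with the velocity of the layer it occupies \cite{MdM}. Index the layers
by $\Z^d$, let their velocities $\{\eta(x),x\in\Z^d\}$ be i.i.d.\ with law
$P_\eta$, and let the transverse motion $\{S_k,k\ge0\}$ be an independent simple
random walk started at $0$, with law $\P_0$. The displacement along the flow is
the Random Walk in Random Scenery (RWRS)
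\[
X_n=\sum_{k=0}^n\eta(S_k)=\sum_{x\in\Z^d}l_n(x)\eta(x),
\quad\text{where}\quad l_n(x)=\sum_{k=0}^n\ind\{S_k=x\}.
\]
We write $P=\P_0\otimes P_\eta$. Throughout, $\eta(0)$ is centered, has finite
variance, and satisfies
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{-\alpha}\log P_\eta(\eta(0)>t)=-c_\eta,
\quad\text{with }\alpha>1\text{ and }0<c_\eta<\infty.
\end{equation}

For $d\ge3$, the typical size of $X_n$ is $\sqrt n$ \cite{KS}. To reach the level
$n^\beta$ with $\beta>1/2$, three scenarios compete, each with a cost of the form
$\exp(-n^\zeta)$.
\begin{itemize}
\item {\bf Region I}. The walk is typical, and the scenery is slightly biased on
its whole range. The exponent is $\zeta_I=2\beta-1$.
\item {\bf Region II}. The walk spends a time $T$ on a few sites, where the
scenery is of order $n^\beta/T$. Balancing $T$ with $(n^\beta/T)^\alpha$ gives
$T=n^{\zeta_\II}$, with $\zeta_\II=\beta\alpha/(\alpha+1)$.
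\item {\bf Region III}. The walk spends a time $n^\beta$ in a box of side $r$,
where the scenery is of order one. Balancing $n^\beta/r^2$ with $r^d$ gives
$\zeta_\III=\beta d/(d+2)$.
\end{itemize}

Asselah \& Castell \cite{AC} proved that these are the right exponents for
$d\ge5$. Our purpose is to give a simpler proof. The closest works are the
following.
\begin{itemize}
\item In \cite{AC}, sites with a high local time are treated by a union bound,
built on \cite{AC04}. The other sites require an iterated bisection of the path,
a bootstrap on the size of the level sets at each generation, and moment estimates
for the intersections of two walks.
\item Asselah \cite{A10} extends the bisection to all $\ell^p$-norms of the local
times. In \cite{A09}, he obtains a large deviation principle for
self-intersections, with sharper asymptotics in Region II. Other methods, such as
Dynkin's isomorphism, are surveyed by K\"onig \cite{K}.
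\item Sharp asymptotics for the RWRS are given by Gantert, K\"onig \& Shi
\cite{GKS} for deviations of order $n$ or more, and by Fleischmann, M\"orters \&
Wachtel \cite{FMW} for moderate deviations.
\item Asselah \& Schapira \cite{AS19,AS20} find the right order of decay for the
size of the level sets above $C\log n$. In \cite{AS20}, this is done by extracting
at random a small subset of large capacity. We borrow this idea.
\end{itemize}

Unless stated otherwise, $d\ge5$. The letters $c,C$ denote positive constants which
may change from line to line. They may depend on $d$, on the law of $\eta(0)$ and
on fixed parameters such as $\beta$ and $y$, but never on $n$.

\begin{prop}\label{propUB} Upper Bounds for the RWRS.\\
Let $\beta>1/2$, $y>0$ and $\delta>0$. The bounds below hold for $n$ large.
\begin{enumerate}
\item Region I. If $\beta<\min(\frac{\alpha+1}{\alpha+2},\frac{d+2}{d+4})$, then
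\begin{equation}\label{UB1}
P(X_n\ge yn^\beta)\le\exp(-cn^{\zeta_I}).
\end{equation}
\item Region II. If $\alpha<d/2$ and $\beta\ge\frac{\alpha+1}{\alpha+2}$, then
\begin{equation}\label{UB2}
P(X_n\ge yn^\beta)\le\exp(-cn^{\zeta_\II}).
\end{equation}
If in addition $\beta>\frac{\alpha+1}{\alpha+2}$, and
$\DD_\II=\{x:\ n^{\zeta_\II-\delta}<l_n(x)<n^{\zeta_\II+\delta}\}$, then
\begin{equation}\label{loc2}
\lim_{n\to\infty}\frac1{n^{\zeta_\II}}\log
P\Big(\sum_{x\notin\DD_\II}\eta(x)l_n(x)\ge yn^\beta\Big)=-\infty.
\end{equation}
\item Region III. If $\alpha\ge d/2$ and $\beta\ge\frac{d+2}{d+4}$, then
\begin{equation}\label{UB3}
P(X_n\ge yn^\beta)\le
\begin{cases}
\exp(-cn^{\zeta_\III})&\text{for }\alpha>d/2,\\
\exp(-cn^{\zeta_\III}/\log n)&\text{for }\alpha=d/2.
\end{cases}
\end{equation}
If in addition $\alpha>d/2$, and
$\DD_\III=\{x:\ 0<l_n(x)<n^{2\beta/(d+2)+\delta}\}$, then
\begin{equation}\label{loc3}
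\lim_{n\to\infty}\frac1{n^{\zeta_\III}}\log
P\Big(\sum_{x\notin\DD_\III}\eta(x)l_n(x)\ge yn^\beta\Big)=-\infty.
\end{equation}
\end{enumerate}
\end{prop}

\begin{rem}\label{remdiff}
The bounds (\ref{UB1}), (\ref{UB2}) and (\ref{UB3}) contain those of
Proposition~1.1 of \cite{AC}. There, $y$ has to exceed some $y_0$ in Region I and
on its boundary, and the exponent in Region III is $\zeta_\III-\epsilon$. Finite
variance is implicit in \cite{AC}, where the log-Laplace transform of $\eta(0)$ is
taken to be $O(t^2)$ near $0$.

The statements (\ref{loc2}) and (\ref{loc3}) correct the arXiv text of \cite{AC}
on two points: there, $\DD_\II$ is centered at $n^{\beta/(\alpha+1)}$ instead of
$n^{\beta\alpha/(\alpha+1)}$, and (\ref{loc3}) is also asserted for $\alpha=d/2$.
We show at the end of Section~\ref{secLB} that both assertions are false for small
$\delta$ when $\beta\le1+1/\alpha$, and that they hold for a trivial reason when
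$\beta>1+1/\alpha$.
\end{rem}

The lower bounds come from the three scenarios, as in \cite{AC}. We do not need
the scenery to be bell-shaped.

\begin{prop}\label{propLB} Lower Bounds for the RWRS.\\
Let $d\ge3$, $\beta>1/2$ and $y>0$. For $n$ large,
$P(X_n\ge yn^\beta)\ge\exp(-Cn^\zeta)$ in each of the following cases.
\begin{enumerate}
\item Region I. $\zeta=\zeta_I$ and $\beta\le1$.
\item Region II. $\zeta=\zeta_\II$ and $\beta\le1+1/\alpha$.
\item Region III. $\zeta=\zeta_\III$ and $\beta\le1$.
\end{enumerate}
\end{prop}

The other object of \cite{AC} is the self-intersection local time (SILT),
$\sum_x l_n^2(x)$. In terms of the Green function $G(x)=\E_0[l_\infty(x)]$,
\begin{equation}\label{mean}
\E_0\Big[\sum_x l_n^2(x)\Big]
=n+1+2\sum_{0\le s<s'\le n}\P_0(S_s=S_{s'})\le(2G(0)-1)(n+1).
\end{equation}
Our proof of Proposition~\ref{propUB} does not use deviations of the SILT, but the
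method gives them too. In \cite{AC} the threshold for $y$ is $1+2\sum_xG(x)^2$;
for deviations down to the mean, see \cite{A09}.

\begin{prop}\label{propSILT} Let $0<\epsilon<1/2$.
\begin{enumerate}
\item For $y>2G(0)-1$ and $n$ large,
\begin{equation}\label{silt1}
\exp(-C\sqrt n)\le\P_0\Big(\sum_x l_n^2(x)\ge ny\Big)\le\exp(-c\sqrt n).
\end{equation}
Furthermore,
\begin{equation}\label{silt2}
\lim_{n\to\infty}\frac1{\sqrt n}\log
\P_0\Big(\sum_{x:\,l_n(x)\le n^{1/2-\epsilon}}l_n^2(x)\ge ny\Big)=-\infty.
\end{equation}
\item For $y>0$ and $n$ large,
\begin{equation}\label{silt3}
\P_0\Big(\sum_{x:\,l_n(x)>n^{1/2-\epsilon}}l_n^2(x)\ge ny\Big)\le\exp(-c\sqrt n).
\end{equation}
\end{enumerate}
\end{prop}

We now explain the idea of the proof. Set
\[
N_k=|\{x:\ l_n(x)\ge k\}|,\qquad q=\frac d{d-2},
\]
and suppose that $N_k\ge L$. A random sample of $m\approx L^{1/q}$ sites of this
level set is so sparse that, from any of its sites, the walk has a fixed chance of
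never seeing the sample again. Visiting each sampled site $k$ times thus costs
$e^{-ckm}$. A union bound over the position of one such sample costs a power of
$n^m$, which explains the condition $k\ge C\log n$ of \cite{AS20}.

We make two changes. First, we label a site by the {\it time} of its first visit,
so that there are only about $n^m/m!$ labels for a sample. Second, we use the fact
that the level set contains {\it many} sparse samples, about $L^m/m!$. The
combinatorial cost drops to $(n/L)^m$, and it is harmless as soon as $L$ exceeds
$ne^{-ck}$. Low and high levels can therefore be treated together, with the
following result.

\begin{prop}\label{proplevel}
Assume $d\ge3$. There are positive constants $\kappa,C_1,C_2$, depending only on
$d$, such that for all $n\ge1$ and all real $u\ge1$, the event
\[
\Omega_u=\Big\{\forall k\ge1,\quad
N_k\le C_1\Big(ne^{-\kappa k}+\Big(\frac uk\Big)^q\ind\{k<u\}\Big)\Big\}
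\]
satisfies $\P_0(\Omega_u^c)\le C_2\,e^{-\kappa u/2}$.
\end{prop}

Section~\ref{sectech} contains the counting argument and the proof of
Proposition~\ref{proplevel}. Section~\ref{secSILT} deals with the SILT, and is not
used afterwards. Propositions~\ref{propUB} and~\ref{propLB} are proved in
Sections~\ref{secUB} and~\ref{secLB}. Everywhere, $\sum^*$ denotes a sum over
$k\in\{1,2,4,8,\dots\}$, and $\FF_t=\sigma(S_0,\dots,S_t)$.

\section{Technical Lemmas.}\label{sectech}

In this section $d\ge3$. The only estimate on the walk that we need is the
classical bound $G(x)\le C(1+|x|)^{2-d}$, see \cite[Theorem 4.3.1]{LL}. Separating
the sites within distance $|A|^{1/d}$ of $x$ from the others, it gives
\begin{equation}\label{green}
\sum_{z\in A}G(x-z)\le C_G|A|^{2/d},
\quad\text{for all finite }A\subset\Z^d\text{ and all }x\in\Z^d.
\end{equation}
We set $c_0=1/(12C_G)$, and note that $1/q=1-2/d$.

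\subsection{Counting {\it sparse} sets}

For $0<\delta<1$, we call a finite set $U\subset\Z^d$ {\it $\delta$-sparse} if
\[
\sum_{z\in U\setminus\{x\}}G(x-z)\le\delta\quad\text{for all }x\in U.
\]
Subsets of a $\delta$-sparse set $U$ are $\delta$-sparse, and a walk started at
$x\in U$ hits $U\setminus\{x\}$ with probability at most $\delta$.

\begin{lemma}\label{lemmany}
Let $A\subset\Z^d$ be finite, and let $1\le m\le\lceil c_0\delta|A|^{1/q}\rceil$.
The number of $\delta$-sparse subsets of $A$ with $m$ elements is at least
$(|A|/4)^m/m!$.
\end{lemma}

\noindent{\bf Proof:}
Singletons are sparse, so we assume $m\ge2$. Then
$2m-1\le3(m-1)\le3c_0\delta|A|^{1/q}$. Let $Y_1,\dots,Y_{2m}$ be independent and
uniform on $A$. Call the index $i$ {\it crowded} if
$\sum_{j\ne i}G(Y_i-Y_j)>\delta$. By (\ref{green}) and Markov's inequality, this
has probability at most
\[
\frac{(2m-1)C_G}{\delta|A|^{1/q}}\le\frac14.
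\]
By Markov's inequality again, with probability at least $1/2$ there are $m$
indices which are not crowded. The corresponding points are distinct, because
$G(0)\ge1>\delta$, and they form a $\delta$-sparse set. All choices of $m$ indices
play the same role. Hence, the probability that $Y_1,\dots,Y_m$ are distinct and
form a $\delta$-sparse set is at least $\frac12\binom{2m}{m}^{-1}\ge4^{-m}$. This
probability is $m!/|A|^m$ times the number we are looking for.
\qed

Now let $A$ be a random subset of $\{S_0,\dots,S_n\}$. For deterministic times
$0\le t_1<\dots<t_m\le n$, let $F(t_1,\dots,t_m)$ be the event that each $t_i$ is
the time of the first visit to a site of $A$, and that
$\{S_{t_1},\dots,S_{t_m}\}$ is $\delta$-sparse.

\begin{lemma}\label{lemcount}
Let $L>0$ and $1\le m\le\lceil c_0\delta L^{1/q}\rceil$. If
$\P_0(F(t_1,\dots,t_m))\le\rho^m$ for all $t_1<\dots<t_m$, then
\[
\P_0(|A|\ge L)\le\pare{\frac{8n\rho}{L}}^m.
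\]
\end{lemma}

\noindent{\bf Proof:}
The number of $\delta$-sparse subsets of $A$ with $m$ elements equals the number
of events $F(t_1,\dots,t_m)$ which occur. Its mean is thus at most
$\binom{n+1}m\rho^m\le(2n\rho)^m/m!$. On $\{|A|\ge L\}$, it is at least
$(L/4)^m/m!$ by Lemma~\ref{lemmany}. Markov's inequality concludes.
\qed

\subsection{Estimates for {\it all} level sets}

Let $\gamma\in(0,1)$ be the probability that the walk never returns to its
starting point.

\begin{lemma}\label{lemkey}
There is $\kappa>0$, depending only on $d$, such that for all $n,k\ge1$, $L>0$ and
$1\le m\le\lceil\frac12c_0\gamma L^{1/q}\rceil$,
\begin{equation}\label{key}
\P_0(N_k\ge L)\le\pare{\frac{16\,n\,e^{-2\kappa k}}{L}}^m.
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
We use Lemma~\ref{lemcount} with $A=\{x:l_n(x)\ge k\}$ and $\delta=\gamma/2$. Fix
$t_1<\dots<t_m$, and set $t_{m+1}=\infty$ and $U_i=\{S_{t_1},\dots,S_{t_i}\}$.
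Define
\[
V_i=\ind\{U_i\text{ is $\delta$-sparse}\}\sum_{t_i\le s<t_{i+1}}\ind\{S_s\in U_i\}.
\]
From any site of a $\delta$-sparse set, the probability of returning to the set is
at most $1-\gamma+\delta=1-\gamma/2$. Since $U_i$ is $\FF_{t_i}$-measurable, the
strong Markov property gives $\P_0(V_i>j\,|\,\FF_{t_i})\le(1-\gamma/2)^j$ for all
$j\ge0$. We can therefore choose $\kappa>0$, depending only on $\gamma$, so that
$\E_0[e^{2\kappa V_i}\,|\,\FF_{t_i}]\le2$. As $V_1,\dots,V_{i-1}$ are
$\FF_{t_i}$-measurable, successive conditionings yield
\[
\E_0\big[e^{2\kappa(V_1+\dots+V_m)}\big]\le2^m.
\]
On $F(t_1,\dots,t_m)$, every $U_i$ is $\delta$-sparse. Moreover, a visit to the
site $S_{t_j}$ takes place in some interval $[t_i,t_{i+1})$ with $i\ge j$, and is
counted in $V_i$. Thus $V_1+\dots+V_m\ge km$ on this event, whose probability is
consequently at most $(2e^{-2\kappa k})^m$.
\qed

\noindent{\bf Proof of Proposition~\ref{proplevel}:}
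Take $C_1=\max(16,(2/(c_0\gamma))^q)$. Given $k$, let $L$ be the bound on $N_k$ in
the definition of $\Omega_u$, and let $m=\lceil u/k\rceil$. Lemma~\ref{lemkey}
applies: either $k\ge u$ and $m=1$, or $k<u$ and $\frac12c_0\gamma L^{1/q}\ge u/k$.
Since $L\ge16ne^{-\kappa k}$ and $km\ge\max(k,u)$, we get
\[
\P_0(N_k\ge L)\le e^{-\kappa km}\le e^{-\kappa(k+u)/2}.
\]
It remains to sum over $k\ge1$.
\qed

\section{Estimates for SILT.}\label{secSILT}

We group the sites according to $k\le l_n(x)<2k$, with $k$ a power of $2$. Since
$d\ge5$, we have $q<2$. Hence, on $\Omega_u$ and for $0\le K<M\le\infty$,
\begin{equation}\label{sumsq}
\sum_{x:\,K<l_n(x)\le M}l_n^2(x)\le4\dsum_{K/2<k\le M}k^2N_k
\le Cne^{-\kappa K/4}+Cu^q\min(u,M)^{2-q},
\end{equation}
where $C$ depends only on $d$. Take $M=\infty$, and let $u$ be a small multiple of
$\sqrt n$. With $K=n^{1/2-\epsilon}$, this proves (\ref{silt3}). With $K=0$, it
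proves the upper bound in (\ref{silt1}) for $y$ large. To reach every $y>2G(0)-1$,
we use Lemma~\ref{lemcount} a second time.

\subsection{Late returns}

Let $A_T$ be the set of sites visited at two times of $[0,n]$ which are more than
$T$ apart.

\begin{lemma}\label{lemlate}
For any $a>0$, there are an integer $T\ge1$ and $c>0$ such that, for all $n\ge1$,
$\P_0(|A_T|\ge an)\le\exp(-cn^{1-2/d})$.
\end{lemma}

\noindent{\bf Proof:}
Choose $\delta<1/2$ such that $\lambda:=(2\delta)^{-1/2}\ge16e/a$, and then $T$
such that $\sum_{s>T}\P_0(S_s=0)\le\delta$. We keep the notation $t_i,U_i$ of the
proof of Lemma~\ref{lemkey}. If $U_i$ is $\delta$-sparse, let $J_i$ be the number
of sites of $U_i\setminus\{S_{t_i}\}$ visited during $[t_i,t_{i+1})$, and let $I_i$
be the indicator that $S_{t_i}$ is visited at a time $s$ with $t_i+T<s<t_{i+1}$.
Otherwise, set $I_i=J_i=0$. By the strong Markov property,
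$\P_0(J_i\ge j\,|\,\FF_{t_i})\le\delta^j$ and $\P_0(I_i=1\,|\,\FF_{t_i})\le\delta$.
Since $\lambda^2\delta=1/2$,
\[
\E_0[\lambda^{I_i+J_i}\,|\,\FF_{t_i}]
\le\tfrac12\,\E_0[\lambda^{2I_i}+\lambda^{2J_i}\,|\,\FF_{t_i}]\le2,
\quad\text{so that}\quad\E_0\big[\lambda^{\sum_i(I_i+J_i)}\big]\le2^m.
\]
Take $A=A_T$. On $F(t_1,\dots,t_m)$, each site $S_{t_j}$ is visited after time
$t_j+T$, so it is counted in $I_j$, or in some $J_i$ with $i>j$. Thus
$\sum_i(I_i+J_i)\ge m$, and the event has probability at most $(2/\lambda)^m$.
Lemma~\ref{lemcount}, with $L=an$ and $m=\lceil c_0\delta L^{1/q}\rceil$, gives
$\P_0(|A_T|\ge an)\le e^{-m}$.
\qed

\subsection{Proof of Proposition~\ref{propSILT}}

Only point 1 remains. Write $y=2G(0)-1+5a$. Fix $K\ge1$ such that the term
$Cne^{-\kappa K/4}$ in (\ref{sumsq}) is at most $an$, and take $T$ from
Lemma~\ref{lemlate} applied to $a/K^2$. With
$Z_s=1+2\sum_{j=1}^T\ind\{S_{s+j}=S_s\}$, we have
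\[
\sum_{x:\,l_n(x)\le K}l_n^2(x)\le\sum_{x\notin A_T}l_n^2(x)+K^2|A_T|
\le\sum_{s=0}^nZ_s+K^2|A_T|.
\]
The $Z_s$ are bounded, their mean is at most $2G(0)-1$, and they are i.i.d.\ along
each residue class modulo $T$. By Hoeffding's inequality in each class, their sum
exceeds $(2G(0)-1+a)n$ with probability at most $Ce^{-cn}$. Together with
(\ref{sumsq}), this shows that whenever $Cu^q\min(u,M)^{2-q}\le an$,
\[
\P_0\Big(\sum_{x:\,l_n(x)\le M}l_n^2(x)\ge ny\Big)
\le C\exp(-cn^{1-2/d})+C_2e^{-\kappa u/2}.
\]
Note that $1-2/d>1/2$. For the upper bound in (\ref{silt1}), take $M=\infty$ and
$u$ a small multiple of $\sqrt n$. For (\ref{silt2}), take $M=n^{1/2-\epsilon}$ and
$u=n^{1/2+\epsilon'}$, with $0<q\epsilon'<(2-q)\epsilon$.

For the lower bound, force the walk to go back and forth along a fixed edge during
its first $j=\lceil\sqrt{2ny}\rceil$ steps. This has probability $(2d)^{-j}$, and
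implies $\sum_xl_n^2(x)\ge j^2/2\ge ny$.
\qed

\section{Upper bounds for the deviations of the RWRS.}\label{secUB}

We deduce Proposition~\ref{propUB} from Proposition~\ref{proplevel}. Let
$p=\alpha/(\alpha-1)$. Then $p>q$ if $\alpha<d/2$, $p=q$ if $\alpha=d/2$, and $p<q$
if $\alpha>d/2$. As in \cite{AC}, we start from the bound
\[
\Lambda(s):=\log E_\eta[e^{s\eta(0)}]\le C\varphi(s),\quad\text{where}\quad
\varphi(s)=\begin{cases}s^2&\text{for }0\le s\le1,\\ s^p&\text{for }s\ge1.\end{cases}
\]
For $s\le1$, it follows from $e^z\le1+z+z^2e^{z_+}$. For $s\ge1$, it follows from
(\ref{tail}) and Young's inequality $sz\le\frac12c_\eta z_+^\alpha+Cs^p$. Note also
that $\varphi$ is increasing, and that $\varphi(ks)\le k^{p+2}\varphi(s)$ for
$k\ge1$.

Let $1\le u\le yn^\beta/2$, and set $\theta=2u/(yn^\beta)\le1$. For a set $\DD$
which depends only on the walk, let $H(\DD)=\sum_{x\in\DD}\Lambda(\theta l_n(x))$.
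Given the walk, Chernoff's bound reads
$P_\eta(\sum_{\DD}\eta(x)l_n(x)\ge yn^\beta)\le e^{-2u+H(\DD)}$. Hence
\begin{equation}\label{chernoff}
H(\DD)\le u\ \text{ on }\Omega_u\quad\Longrightarrow\quad
P\Big(\sum_{x\in\DD}\eta(x)l_n(x)\ge yn^\beta\Big)\le e^{-u}+C_2e^{-\kappa u/2}.
\end{equation}
Suppose that the visited sites of $\DD$ satisfy $K\le l_n(x)\le M$, and group them
according to $k\le l_n(x)<2k$. With $\psi(s)=\varphi(s)/s^q$, we get on $\Omega_u$
\begin{align}
H(\DD)&\le C\dsum_{K/2<k\le M}N_k\,\varphi(\theta k)\nonumber\\
&\le Cn\theta^2\dsum_{k>K/2}k^{p+2}e^{-\kappa k}
+C(u\theta)^q\dsum_{K/2<k\le\min(u,M)}\psi(\theta k).\label{master}
\end{align}
Here $\psi(s)=s^{2-q}$ for $s\le1$, with $2-q>0$, and $\psi(s)=s^{p-q}$ for
$s\ge1$. The last sum is thus made of two geometric series, and is at most
\begin{equation}\label{geom}
C\ \text{ if }p<q,\qquad C\log n\ \text{ if }p=q,\qquad
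C+C(\theta\min(u,M))^{p-q}\ \text{ if }p>q.
\end{equation}
Since $\zeta_\II=\beta p/(2p-1)$ and $\zeta_\III=\beta q/(2q-1)$, the three
exponents appear in the three ratios
\[
r_I:=\frac{n\theta^2}u=\frac{Cu}{n^{\zeta_I}},\quad
r_\II:=\frac{(u\theta)^p}u=C\Big(\frac u{n^{\zeta_\II}}\Big)^{2p-1},\quad
r_\III:=\frac{(u\theta)^q}u=C\Big(\frac u{n^{\zeta_\III}}\Big)^{2q-1}.
\]
None of the constants above depends on $u$, $K$ or $M$. Let
$\zeta=\min(\zeta_I,\zeta_\II,\zeta_\III)$. Then $0<\zeta<\beta$, and in each
region $\zeta$ is the exponent of that region.

\medskip
\noindent{\bf Regions I, II and III: proof of (\ref{UB1}), (\ref{UB2}) and
(\ref{UB3})}.
Take $\DD=\Z^d$, $K=1$ and $M=\infty$. If $\alpha\ne d/2$, then (\ref{master}) and
(\ref{geom}) give, on $\Omega_u$,
\[
H(\Z^d)/u\le C(r_I+r_\II+r_\III).
\]
For $u=an^\zeta$, with $a$ a small constant, the right hand side is at most $1$,
and (\ref{chernoff}) concludes.

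If $\alpha=d/2$, the bound becomes $C(r_I+r_\III\log n)$. In Region I the same $u$
works, because $\zeta<\zeta_\III$. In Region III we take $u=n^\zeta/\log n$, and
the bound tends to $0$ because $2q-1>1$.

\medskip
\noindent{\bf Region II: proof of (\ref{loc2})}.
Here $p>q$ and $\zeta=\zeta_\II<\min(\zeta_I,\zeta_\III)$. Take
$u=n^{\zeta+\epsilon}$, with $\epsilon\in(0,\delta)$ small. On $\Omega_u$ and for
$n$ large, $N_{\lceil u\rceil}\le C_1ne^{-\kappa u}<1$. All sites outside
$\DD_\II$ therefore satisfy $l_n(x)\le M:=n^{\zeta-\delta}$, and (\ref{master})
and (\ref{geom}) give
\[
H(\DD_\II^c)/u\le C\pare{r_I+r_\III+r_\II\,n^{-(p-q)\delta}}.
\]
This tends to $0$ if $\epsilon$ is small enough. By (\ref{chernoff}), the
probability in (\ref{loc2}) is then at most $\exp(-cn^{\zeta+\epsilon})$.

\medskip
\noindent{\bf Region III: proof of (\ref{loc3})}.
Here $p<q$ and $\beta-\zeta=2\beta/(d+2)$. Take $u=n^{\zeta+\epsilon}$,
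$K=n^{\beta-\zeta+\delta}$ and $M=\infty$. The first term of (\ref{master}) tends
to $0$. In the second one, $\theta k\ge n^\delta/y$, so that the sum is at most
$Cn^{-(q-p)\delta}$. Thus, on $\Omega_u$,
\[
H(\DD_\III^c)/u\le o(1)+Cr_\III\,n^{-(q-p)\delta}.
\]
This tends to $0$ for $\epsilon$ small enough, and we conclude by (\ref{chernoff})
again.
\qed

\section{Lower Bounds for RWRS.}\label{secLB}

We prove Proposition~\ref{propLB}, and write $\xi=yn^\beta$. Let $F$ be an event
and $B$ a set of sites, both depending only on the walk, such that
$\sum_{x\notin B}l_n^2(x)\le Cn$ on $F$. Since $\beta>1/2$, Chebyshev's inequality
gives $P_\eta(\sum_{x\notin B}\eta(x)l_n(x)\ge-\xi)\ge1/2$ on $F$, for $n$ large.
Given the walk, the sceneries inside and outside $B$ are independent, so that
\begin{equation}\label{split}
P(X_n\ge\xi)\ge\frac12\,P\Big(F,\ \sum_{x\in B}\eta(x)l_n(x)\ge2\xi\Big).
\end{equation}
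For a symmetric scenery, (\ref{split}) holds by symmetry for every $\beta>0$, and
so do the bounds for Regions II and III below.

\medskip
\noindent{\bf Region I}.
Let $B$ be the set of sites visited exactly once up to time $n$. Seen from a time
$s$, the past and the future of the walk are independent simple random walks, so
$\E_0|B|\ge\gamma^2(n+1)$. As $|B|\le n+1$, we get
$\P_0(|B|\ge\gamma^2n/2)\ge\gamma^2/2$. By (\ref{mean}), for $C$ large the event
\[
F=\Big\{|B|\ge\gamma^2n/2,\ \sum_xl_n^2(x)\le Cn\Big\}
\]
has probability at least $\gamma^2/4$. On $F$, split $B$ into
$j=\lceil\gamma^2n^{2\beta-1}/4\rceil$ groups, each with at least
$\lfloor|B|/j\rfloor\ge cn^{2-2\beta}$ sites. For any fixed $R$, the sum of the
scenery over $v$ sites exceeds $R\sqrt v$ with a probability $\pi_R>0$ or more,
uniformly in $v\ge1$. This follows from the central limit theorem for large $v$,
and from (\ref{tail}) for the remaining values. If this happens in each group,
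then $\sum_B\eta(x)\ge cRn^\beta$, which is at least $2\xi$ for $R$ large. By
(\ref{split}), $P(X_n\ge\xi)\ge\gamma^2\pi_R^j/8\ge\exp(-Cn^{\zeta_I})$.

\medskip
\noindent{\bf Regions II and III}.
Let $B$ be deterministic, and $1\le T\le n$. Let $F$ be the event that
$S_0,\dots,S_T$ lie in $B$, and that the SILT of $S_T,\dots,S_n$ is at most $Cn$.
The second condition is independent of the first one, and has probability at least
$1/2$ for $C$ large, by (\ref{mean}). Requiring $\eta>2\xi/T$ on $B$, we obtain
from (\ref{split})
\begin{equation}\label{box}
P(X_n\ge\xi)\ge\frac14\,\P_0(S_0,\dots,S_T\in B)\,P_\eta(\eta(0)>2\xi/T)^{|B|}.
\end{equation}

In Region II, let $B$ consist of $0$ and one of its neighbors, and let
$T=\lfloor n^{\zeta_\II}\rfloor$. The first probability in (\ref{box}) is
$(2d)^{-T}$. The second one is at least $\exp(-Cn^{\zeta_\II})$ by (\ref{tail}),
since $\alpha(\beta-\zeta_\II)=\zeta_\II$.

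In Region III, let $T=\lfloor n^\beta\rfloor$ and $B=\{-r,\dots,r\}^d$, with
$r=\lceil T^{1/(d+2)}\rceil$. The function $\prod_i\cos(\pi x_i/(2r+2))$ is an
eigenfunction of the walk killed outside $B$, and is maximal at $0$. The first
probability is therefore at least $\cos(\pi/(2r+2))^T\ge\exp(-CT/r^2)$. The last
factor of (\ref{box}) is at least $\exp(-Cr^d)$, since $2\xi/T\le4y$. Both $T/r^2$
and $r^d$ are of order $n^{\zeta_\III}$.
\qed

\noindent{\bf Proof of the last claim of Remark~\ref{remdiff}:}
Let first $\beta\le1+1/\alpha$. In the scenario of Region II, both sites of $B$
have local time at least $T/2$. Also, the Chebyshev bound leading to (\ref{split})
remains valid if some sites outside $B$ are dropped. Thus, for any $b<\zeta_\II$,
any $\DD\subset\{x:l_n(x)<n^b\}$ depending only on the walk, and $n$ large,
\[
P\Big(\sum_{x\notin\DD}\eta(x)l_n(x)>yn^\beta\Big)\ge\exp(-Cn^{\zeta_\II}).
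\]
As $\beta/(\alpha+1)<\zeta_\II$, (\ref{loc2}) fails for small $\delta$ if $\DD_\II$
is centered at $n^{\beta/(\alpha+1)}$. When $\alpha=d/2$, we have
$2\beta/(d+2)<\zeta_\III=\zeta_\II$, and (\ref{loc3}) fails for small $\delta$ too.

Let now $\beta>1+1/\alpha$. The function $\Lambda$ is convex and nonnegative, with
$\Lambda(0)=0$. Hence $\sum_{\DD}\Lambda(\theta l_n(x))\le\Lambda(\theta(n+1))$ for
all $\theta>0$ and all $\DD$. Chernoff's bound with
$\theta=an^{\alpha(\beta-1)-\beta}$, and $a$ small, gives
$P(\sum_\DD\eta(x)l_n(x)\ge yn^\beta)\le\exp(-cn^{\alpha(\beta-1)})$ for any $\DD$
depending only on the walk. Since $\alpha(\beta-1)>\zeta_\II$, both assertions
hold in this range.
\qed

\begin{thebibliography}{99}

\bibitem{A09} A.~Asselah. {\it Large deviation principle for self-intersection
local times for random walk in $\Z^d$ with $d\ge5$.} ALEA 6 (2009), 281--322.

\bibitem{A10} A.~Asselah. {\it Shape transition under excess self-intersections
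for transient random walk.} arXiv:0804.2616.

\bibitem{AC04} A.~Asselah, F.~Castell. {\it A note on random walk in random
scenery.} arXiv:math/0501068.

\bibitem{AC} A.~Asselah, F.~Castell. {\it Self-intersection times for random walk,
and random walk in random scenery in dimensions $d\ge5$.} arXiv:math/0509721.

\bibitem{AS19} A.~Asselah, B.~Schapira. {\it Moderate deviations for the range of
a transient random walk. II.} arXiv:1909.01925.

\bibitem{AS20} A.~Asselah, B.~Schapira. {\it Extracting subsets maximizing
capacity and folding of random walks.} arXiv:2003.03073.

\bibitem{FMW} K.~Fleischmann, P.~M\"orters, V.~Wachtel. {\it Moderate deviations
for random walk in random scenery.} arXiv:math/0604293.

\bibitem{GKS} N.~Gantert, W.~K\"onig, Z.~Shi. {\it Annealed deviations of random
walk in random scenery.} Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007),
47--76.

\bibitem{KS} H.~Kesten, F.~Spitzer. {\it A limit theorem related to a new class of
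self similar processes.} Z. Wahrsch. Verw. Gebiete 50 (1979), 5--25.

\bibitem{K} W.~K\"onig. {\it Upper tails of self-intersection local times of
random walks: survey of proof techniques.} arXiv:1011.3125.

\bibitem{LL} G.~F.~Lawler, V.~Limic. {\it Random Walk: A Modern Introduction.}
Cambridge University Press, 2010.

\bibitem{MdM} G.~Matheron, G.~de Marsily. {\it Is transport in porous media always
diffusive? A counterexample.} Water Resources Res. 16 (1980), 901--917.

\end{thebibliography}
\end{document}
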